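\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mW}{\mathcal W}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Stable driven McKean--Vlasov SDEs: a short proof]
{Stable driven McKean--Vlasov SDEs with distributional interaction kernel:
a short proof through a Lipschitz drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local well-posedness theorems of Chaudru de Raynal, Jabir and
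Menozzi for stable driven McKean--Vlasov SDEs with a kernel in $L^r(B^\beta_{p,q})$,
$\beta\in[-1,0]$, and a Besov initial law. One contraction, in a norm that weights each dyadic
block of the density, solves the Fokker--Planck equation and shows that the drift is Lipschitz in
space with a time-integrable constant. The SDE is then an ordinary differential equation along
each path of the noise. We use no mollification, no martingale problem and no result on SDEs with
irregular drift. Strong well-posedness follows under the conditions that were required for weak
well-posedness.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Framework}
We consider the McKean--Vlasov equation in $\R^d$
\begin{equation}\label{main}
X_s=\xi+\int_0^s(b_v\star\mu_v)(X_v)\,dv+\mW_s,\qquad \mu_v=\mathrm{Law}(X_v),
\end{equation}
where $\mW$ is a symmetric $\alpha$-stable process, $\alpha\in(1,2]$, the initial condition $\xi$
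has law $\mu$ and is independent of $\mW$, and $\star$ is the convolution in space. The kernel is a
vector-valued distribution:
\begin{equation}\label{A}\tag{A}
b\in L^r\big((0,T),B^\beta_{p,q}\big),\qquad \beta\in[-1,0],\quad p,q,r\in[1,\infty].
\end{equation}
Any other initial time is reduced to $0$ by a translation.

In \cite{CJM1}, Chaudru de Raynal, Jabir and Menozzi solved \eqref{main} for every initial law when
$\beta>1-\alpha+\alpha/r+d/p$. In \cite{CJM2} they showed that, in short time, regularity of $\mu$
allows one to cross this threshold, and to reach $\beta=-1$ under an assumption on $\dv b$. They
mollify the kernel, derive a quadratic inequality for the densities from a Besov product theorem,
close it by a continuity argument that needs a separate bootstrap, and pass to the limit in the
Fokker--Planck equation and in the martingale problem. Weak uniqueness then rests on the linear
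theory of \cite{CM}. Strong uniqueness rests on \cite{KR,XZ} and requires a further condition when
$\alpha<2$.

Several other approaches are available. For isotropic noise and $\beta>-1$, Hao, R\"ockner and
Zhang \cite{HRZ} solve the Fokker--Planck equation by a contraction in time-weighted Besov spaces,
based on Schauder estimates. They then prove smoothness of the density, and obtain strong solutions
by a Zvonkin transformation under a reinforced condition. Their work includes kinetic equations and
some parameters outside the range considered here. Huang, Ren and Wang \cite{HRW} treat Brownian
noise by a fixed point on flows of measures, using the theory of singular SDEs for the frozen
equation. Bahrii \cite{Bah} carries the method of \cite{CJM2} below $\beta=-1$.

The idea closest to ours is due to Hao \cite{Hao}. For isotropic noise and $p=q=r=\infty$, he
removes the gap between the weak and strong thresholds by trading time integrability of the drift
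for space regularity. The density estimates of \cite{HRZ} put the drift in $L^2(C^\gamma)$ with
$\gamma>1-\alpha/2$, and the pathwise uniqueness theorem of Tian and Wei \cite{TW} applies.

The purpose of this note is to prove the theorems of \cite{CJM2} by elementary means. Our starting
point is that, under the very hypotheses of \cite{CJM2}, this trade can be pushed to its endpoint:
the drift belongs to $L^1(W^{1,\infty})$. No regularization by noise is then needed for the frozen
equation. Moreover, with a suitable norm, the Lipschitz bound and all the density estimates come out
of the contraction that constructs the density.

\medskip
\noindent\textbf{Organization of the paper.} The statements and an outline of the argument complete
this section. Section \ref{sec_besov} fixes the dyadic notation. Section \ref{sec_FP} solves the
Fokker--Planck equation and Section \ref{sec_SDE} solves the SDE. Section \ref{sec_models} gives the
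resulting thresholds for three models. Two standard facts are proved in the appendices.

\subsection{Main results}\

\medskip
\noindent\textbf{Data.} A prime denotes a conjugate exponent, and $x_\pm=\max(\pm x,0)$. The initial
law is a probability measure such that
\begin{equation}\label{CI}\tag{$\mathbf{C_I}$}
\mu\in B^{\beta_0}_{p_0,q_0},\qquad \beta_0\ge0,\quad p_0,q_0\in[1,\infty].
\end{equation}
As in \cite{CJM2}, we put $\zeta_0:=(\beta_0+d/p_0')(1\wedge p_0'/p)$, with $\infty/\infty=1$.

\medskip
\noindent\textbf{Assumption (UE).} If $\alpha=2$, $\mW$ is a Brownian motion. If $\alpha<2$, its
L\'evy measure is $\nu(dz)=\varrho^{-1-\alpha}d\varrho\,w(d\zeta)$ in polar coordinates
$z=\varrho\zeta$, where $w$ is symmetric and, for some $\kappa\ge1$,
\[
\kappa^{-1}|\lambda|^\alpha\le\int_{\mathbb S^{d-1}}|\zeta\cdot\lambda|^\alpha\,w(d\zeta)
\le\kappa|\lambda|^\alpha,\qquad\lambda\in\R^d.
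\]
Assumptions \eqref{A}, \eqref{CI} and (UE) are in force throughout.

\medskip
\noindent\textbf{Constraints on the parameters.} The two alternative conditions of \cite{CJM2} are
\begin{gather}
\beta\in(-1,0],\qquad 1-\alpha+\frac\alpha r+\Big[-\beta+\frac dp-\zeta_0\Big]_+<\beta,
\label{C1}\tag{\textbf{C1}}\\
\beta=-1,\qquad \dv b\in L^r\big((0,T),B^{-1}_{p,q}\big),\qquad
1-\alpha+\frac\alpha r+\Big[1+\frac dp-\zeta_0\Big]_+<0.\label{C2}\tag{\textbf{C2}}
\end{gather}
We abbreviate
\[
a:=-\beta+\frac dp-\zeta_0,\qquad \delta:=1-\beta\ind_{\beta>-1},\qquad
\theta_*:=\frac1{r'}-\frac\delta\alpha,\qquad G:=\alpha\theta_*-a.
\]
Here $a$ measures the regularity that $\mu$ lacks for $b\star\mu$ to be bounded, and
$\delta\in[1,2)$ is the number of derivatives lost in the non-linear term. In both conditions the
inequality reads
\begin{equation}\label{cond}
a_+<\alpha\theta_*,\qquad\text{or equivalently}\qquad G>a_-.
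\end{equation}
Note also that $\alpha\theta_*\le\alpha-1\le1$.

\medskip
\noindent\textbf{Solutions.} A weak solution on $[0,S]$ is a pair $(X,\mW)$ of c\`adl\`ag adapted
processes on a filtered probability space, such that $\mW$ is a L\'evy process for the filtration
with the prescribed law, $\xi=X_0$ has law $\mu$, and \eqref{main} holds. We call it
\emph{admissible} if $\mu_s$ has a density $\rho_s$ for a.e.\ $s$ and
\begin{equation}\label{adm}
\esssup_{s\in(0,S]}\,s^\theta|\rho_s|_{B^{-\beta}_{p',1}}<\infty
\qquad\text{for some }\theta\in[0,\theta_*).
\end{equation}
The drift is then a function, bounded in space by an integrable function of time; see \eqref{Y}
below.

\begin{thm}[Weak well-posedness]\label{thm_W}
Assume \eqref{C1} or \eqref{C2}. There is $\mathcal T_1\in(0,T\wedge1]$ such that, for every
$S\le\mathcal T_1$, equation \eqref{main} has a weak solution on $[0,S]$ whose marginal laws have
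densities $\rho_s$, $s\in(0,S]$, with
\begin{equation}\label{est}
\sup_{s\in(0,S]}s^\theta|\rho_s|_{B^{-\beta+\vartheta\Gamma}_{p',1}}<\infty,\qquad
\Gamma:=\eta G,\quad\theta:=\frac1\alpha\Big(a+\frac{1+\eta}{2\eta}\Gamma\Big)\in(0,\theta_*),
\end{equation}
for all $\vartheta\in[0,1]$ and all $\eta\in(0,1)$ such that $\eta\ge a_-/G$. The solution is unique
in law among admissible solutions, hence among those satisfying \eqref{est} for one such pair
$(\eta,\vartheta)$.
\end{thm}

\begin{thm}[Strong well-posedness]\label{thm_S}
Assume \eqref{C1} or \eqref{C2}, and let $S\le\mathcal T_1$. There is a measurable non-anticipating
map $\Phi$ such that, for any independent $\xi$ and $\mW$ with the prescribed laws, $\Phi(\xi,\mW)$
solves \eqref{main} on $[0,S]$ and satisfies \eqref{est}. Every admissible weak solution satisfies
$X=\Phi(\xi,\mW)$ almost surely. In particular, strong existence and pathwise uniqueness hold.
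\end{thm}

\noindent\textbf{Comments on the results.}
\begin{itemize}
\item[$\circ$] Since $G=\alpha-1+\beta-\alpha/r+\beta\ind_{\beta>-1}-d/p+\zeta_0$, the exponents
$\Gamma$ and $\theta$ are those of \cite[Theorem 1]{CJM2}. Theorem \ref{thm_W} contains that
result. The requirement there that $\eta$ be close to $1$ becomes $\eta\ge a_-/G$, and
$\mathcal T_1$ depends on neither $\eta$ nor $\vartheta$.
\item[$\circ$] Theorem 2 of \cite{CJM2} gives strong well-posedness under reinforced conditions,
which amount to adding $G>1-\alpha/2$ to \eqref{cond}. Theorem \ref{thm_S} does without this
inequality. The noise may be cylindrical.
\item[$\circ$] Like those two theorems, our statements are local in time. We do not discuss the
long time estimates for small data in the appendix of \cite{CJM2}.
\end{itemize}

\subsection{Frozen SDE and strategy of the proof}
Let $p^\alpha_s$ be the density of $\mW_s$. The Fokker--Planck equation of \eqref{main}, in Duhamel
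form, is
\begin{equation}\label{FP}
\rho_s=p^\alpha_s\star\mu-\mQ(\rho,\rho)_s,\qquad
\mQ(f,g)_s:=\int_0^s\nabla p^\alpha_{s-v}\star\big\{(b_v\star f_v)\,g_v\big\}\,dv,
\end{equation}
where $\nabla p^\alpha_\tau\star F:=\dv(p^\alpha_\tau\star F)$ for a vector field $F$. We solve it
by a contraction in a Kato-type space \cite{Kato} in which the dyadic block of frequency $2^j$
carries the additional weight
\begin{equation}\label{weight}
\omega_j(s):=1+2^js^{1/\alpha},\qquad\text{so that}\qquad
\omega_j(s)\le\omega_j(v)\,\omega_j(s-v)\quad(0\le v\le s).
\end{equation}
In the Duhamel integral, the heat kernel absorbs the factor $\omega_j(s-v)$, and the term of higher
frequency in the product absorbs $\omega_j(v)$. The weight therefore costs nothing. It is a
polynomial version of the exponential weights used by Foias and Temam \cite{FT} and by
Lemari\'e-Rieusset \cite{LR} to prove analyticity for the Navier--Stokes equations.

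The weight yields one more derivative at the price of a factor $s^{-1/\alpha}$, and \eqref{cond}
leaves enough room to integrate this factor. Hence $u_s=b_s\star\rho_s$ is Lipschitz with an
integrable constant, and the frozen equation $dX_s=u_s(X_s)\,ds+d\mW_s$ is solved path by path, as
is classical for additive noise (see e.g.\ \cite{CDFM}). A Gronwall argument identifies its marginal
laws with $\rho$.

Besides H\"older's and Young's inequalities, the tools we take for granted are Bernstein's
inequalities, the Banach fixed point theorem, the Cauchy--Lipschitz theorem and It\^o's formula.

\section{Notation and reminders on Besov spaces}\label{sec_besov}

From now on \eqref{C1} or \eqref{C2} holds and $S\le T\wedge1$. We write $|\cdot|_\ell$ for the norm
of $L^\ell(\R^d)$. Constants $C$ may depend on the data and on the exponents, but not on time
variables or dyadic indices.

Fix an even smooth function $\chi$, compactly supported in $\{|\lambda|<2\}$ and equal to $1$ on
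$\{|\lambda|\le1\}$. Let $\Delta_0$ and $\Delta_j$, $j\ge1$, be the Fourier multipliers with symbols
$\chi(\lambda)$ and $\chi(2^{-j}\lambda)-\chi(2^{1-j}\lambda)$. They are convolutions with Schwartz
functions whose $L^1$ norms are bounded in $j$. The norm of $f$ in $B^\sigma_{\ell,k}$ is the norm
of the sequence $(2^{j\sigma}|\Delta_jf|_\ell)_{j\ge0}$ in the space of $k$-summable sequences. This
is equivalent to the thermic norm used in \cite{CJM2}; see \cite{Tri}. We set
\[
[f]_j:=2^{-j\beta}|\Delta_jf|_{p'},\qquad [f]:=\sum_{j\ge0}[f]_j=|f|_{B^{-\beta}_{p',1}}.
\]
Since $\beta\le0$, we have $|\Delta_jf|_{p'}\le[f]_j$ and $|f|_{p'}\le[f]$.

\medskip
$\bullet$ \emph{Bernstein's inequalities} \cite[Lemma 2.1]{BCD}. For
$1\le\ell\le\ell_1\le\infty$ and $n\in\mathbb N$,
\begin{equation}\label{B}\tag{$\mathbf B$}
|\nabla^n\Delta_jf|_{\ell_1}\le C2^{j(n+d/\ell-d/\ell_1)}|\Delta_jf|_\ell\quad(j\ge0),\qquad
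|\Delta_jf|_\ell\le C2^{-jn}|\nabla^n\Delta_jf|_\ell\quad(j\ge1).
\end{equation}

$\bullet$ \emph{Convolution with the kernel.} Put
\[
m(v):=|b_v|_{B^\beta_{p,\infty}}+\ind_{\beta=-1}|\dv b_v|_{B^\beta_{p,\infty}},
\]
so that $m\in L^r(0,T)$. We may assume $m$ finite everywhere. Let
$\tilde\Delta_i:=\Delta_{i-1}+\Delta_i+\Delta_{i+1}$, with $\Delta_{-1}:=0$; then
$\tilde\Delta_i\Delta_i=\Delta_i$. When $[f]<\infty$, the duality between $B^\beta_{p,\infty}$ and
$B^{-\beta}_{p',1}$ defines
\[
b_v\star f=\sum_{i\ge0}b_v\star\Delta_if,\qquad
b_v\star\Delta_if=\tilde\Delta_ib_v\star\Delta_if=\Delta_i(\tilde\Delta_ib_v\star f).
\]
By H\"older's inequality,
\begin{equation}\label{Y}\tag{$\mathbf Y$}
|b_v\star\Delta_if|_\infty+\ind_{\beta=-1}|\dv(b_v\star\Delta_if)|_\infty\le Cm(v)[f]_i,
\qquad |b_v\star f|_\infty\le Cm(v)[f].
\end{equation}
The series converges uniformly, so $b_v\star f$ is continuous.

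\medskip
$\bullet$ \emph{Heat kernel} (Appendix \ref{app_HK}). For $0<\tau\le1$ and $\ell\in[1,\infty]$,
\begin{equation}\label{HK}\tag{$\mathbf{HK}$}
|\nabla p^\alpha_\tau|_1\le C\tau^{-1/\alpha},\qquad
|p^\alpha_\tau\star\Delta_jf|_\ell\le C\omega_j(\tau)^{-3}|\Delta_jf|_\ell.
\end{equation}

$\bullet$ \emph{Time singularities} (Appendix \ref{app_time}). For $0\le\theta<\theta_*$ and
$0\le\tau<s\le S$,
\begin{equation}\label{I}\tag{$\mathbf I$}
\int_\tau^s\frac{m(v)\,dv}{(s-v)^{\delta/\alpha}(v-\tau)^{2\theta}}
\le C_\theta(s-\tau)^{\theta_*-2\theta}.
\end{equation}
The same appendix deduces from \eqref{I} the Gronwall lemma that we need, Lemma \ref{lem_gron}.

\medskip
\noindent\textbf{Weighted spaces.} For $0\le\theta<\theta_*$, let $\mE_\theta$ be the space of Borel
functions $f$ on $(0,S]\times\R^d$ such that $f_s\in L^{p'}$ for all $s$ and
$\sup_ss^\theta[f_s]<\infty$. We identify $f$ and $g$ if $f_s=g_s$ a.e.\ for every $s$. These spaces
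increase with $\theta$. For $f,g\in\mE_\theta$, the integrand in \eqref{FP} has $L^{p'}$ norm at
most $Cm(v)(s-v)^{-1/\alpha}v^{-2\theta}$, which is integrable by \eqref{I}. So $\mQ(f,g)$ is a
well-defined Borel function, and $\Delta_j$ may be applied under the integral sign.

We fix once and for all
\[
\gamma:=\frac{a_-+G}2,\qquad\theta_0:=\frac{a+\gamma}\alpha.
\]
By \eqref{cond}, $a_-<\gamma<G$. Hence $\gamma>0$ and $0<\theta_0<\theta_*$. Let $\mathcal X$ be the
space of those $f\in\mE_{\theta_0}$ for which
\[
\|f\|:=\sup_{s\in(0,S]}\ \sup_{j\ge0}\ s^{\theta_0}\,2^{j\gamma}\,\omega_j(s)\,[f_s]_j<\infty.
\]
Summing over $j$ gives $|f_s|_{p'}\le[f_s]\le Cs^{-\theta_0}\|f\|$. An absolutely convergent series
in $\mathcal X$ therefore converges a.e.\ in space for every $s$, and then in norm. Thus
$\mathcal X$ is a Banach space.

\section{Estimates on the Fokker--Planck equation}\label{sec_FP}

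\begin{prop}\label{prop_FP}
There is $\mathcal T_1\in(0,T\wedge1]$ such that, for $S\le\mathcal T_1$, the following hold.
\begin{itemize}
\item[(i)] Equation \eqref{FP} has a solution $\rho\in\mathcal X$.
\item[(ii)] This solution satisfies \eqref{est}, and $u_s:=b_s\star\rho_s$ satisfies
\begin{equation}\label{lip}
\int_0^S\big(|u_s|_\infty+|\nabla u_s|_\infty\big)\,ds<\infty.
\end{equation}
\item[(iii)] If $\tilde\rho\in\mE_\theta$ solves \eqref{FP} and $0\le\theta<\theta_*$, then
$\tilde\rho=\rho$.
\end{itemize}
\end{prop}

The proof uses one estimate for each term of \eqref{FP}. The first is a dyadic form of the
embedding used for the initial law in \cite{CJM2}.

\begin{lemme}[Initial condition]\label{lem_CI}
We have $[\mu]_j\le C2^{ja}$ and $\|(p^\alpha_s\star\mu)_s\|\le R$, where $R$ does not depend on $S$.
\end{lemme}

\begin{proof}
If $p\le p_0'$, then $p_0\le p'$ and \eqref{B} gives
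\[
|\Delta_j\mu|_{p'}\le C2^{j(d/p_0-d/p'-\beta_0)}=C2^{j(d/p-\zeta_0)}.
\]
If $p>p_0'$, put $\sigma=p_0'/p$. Then $1/p'=\sigma/p_0+1-\sigma$ and $\zeta_0=\sigma\beta_0+d/p$.
Since $|\Delta_j\mu|_1\le C$,
\[
|\Delta_j\mu|_{p'}\le|\Delta_j\mu|_{p_0}^\sigma|\Delta_j\mu|_1^{1-\sigma}
\le C2^{-j\sigma\beta_0}=C2^{j(d/p-\zeta_0)}.
\]
This proves the first bound. By \eqref{HK}, and because $0<a+\gamma=\alpha\theta_0<1$,
\[
s^{\theta_0}2^{j\gamma}\omega_j(s)[p^\alpha_s\star\mu]_j
\le C(2^js^{1/\alpha})^{a+\gamma}\omega_j(s)^{-2}\le C.\qedhere
\]
\end{proof}

The second estimate is the only place where \eqref{C1} and \eqref{C2} are treated separately. Under
\eqref{C2} we expand the divergence, as in \cite{CJM2}.

\begin{lemme}[Non-linear term]\label{lem_NL}
If $[f],[g]<\infty$ and $0<\tau\le1$, then
\begin{equation}\label{block}
\big[\nabla p^\alpha_\tau\star\{(b_v\star f)g\}\big]_j
\le Cm(v)\,\frac{2^{j\delta}}{\omega_j(\tau)^3}\sum_{i\vee l\ge j-2}[f]_i[g]_l.
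\end{equation}
\end{lemme}

\begin{proof}
Put $F_{il}:=(b_v\star\Delta_if)\Delta_lg$. By \eqref{Y}, $|F_{il}|_{p'}\le Cm(v)[f]_i[g]_l$, so
$(b_v\star f)g=\sum_{i,l}F_{il}$ with absolute convergence in $L^{p'}$. The Fourier transform of
$F_{il}$ is supported in $\{|\lambda|<2^{(i\vee l)+2}\}$. Hence $\Delta_jF_{il}=0$ unless
$i\vee l\ge j-2$. In view of \eqref{HK}, it remains to check that
\[
[\dv F_{il}]_j\le Cm(v)2^{j\delta}[f]_i[g]_l.
\]
Under \eqref{C1}, \eqref{B} gives $[\dv F_{il}]_j\le C2^{j(1-\beta)}|F_{il}|_{p'}$, and
$1-\beta=\delta$. Under \eqref{C2}, write
\[
\dv F_{il}=\dv(b_v\star\Delta_if)\,\Delta_lg+(b_v\star\Delta_if)\cdot\nabla\Delta_lg.
\]
Here $|\nabla\Delta_lg|_{p'}\le C2^l|\Delta_lg|_{p'}\le C[g]_l$, so \eqref{Y} gives
$|\dv F_{il}|_{p'}\le Cm(v)[f]_i[g]_l$. We conclude because
$[\dv F_{il}]_j\le C2^{-j\beta}|\dv F_{il}|_{p'}$ and $-\beta=\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_FP}]
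(i) Let $\|f\|,\|g\|\le1$. We have $[f_v],[g_v]\le Cv^{-\theta_0}$. Also
$\omega_i\ge\omega_j/4$ for $i\ge j-2$, and $\gamma>0$, so
\[
\sum_{i\vee l\ge j-2}[f_v]_i[g_v]_l
\le[g_v]\sum_{i\ge j-2}[f_v]_i+[f_v]\sum_{l\ge j-2}[g_v]_l
\le\frac{C}{v^{2\theta_0}\,2^{j\gamma}\,\omega_j(v)}.
\]
Insert this in \eqref{block}. Using \eqref{weight}, the bound
$2^{j\delta}\omega_j(\tau)^{-2}\le\tau^{-\delta/\alpha}$ (valid since $\delta\le2$) and \eqref{I},
we get
\begin{align*}
2^{j\gamma}\omega_j(s)[\mQ(f,g)_s]_j
&\le C\int_0^s\frac{m(v)}{v^{2\theta_0}}\;\frac{2^{j\delta}}{\omega_j(s-v)^2}\;
\frac{\omega_j(s)}{\omega_j(v)\,\omega_j(s-v)}\,dv\\
&\le C\int_0^s\frac{m(v)\,dv}{v^{2\theta_0}(s-v)^{\delta/\alpha}}\le Cs^{\theta_*-2\theta_0}.
\end{align*}
Thus $\|\mQ(f,g)\|\le KS^{\theta_*-\theta_0}\|f\|\,\|g\|$ on $\mathcal X$, with $K$ independent of
$S$. Choose $\mathcal T_1\le T\wedge1$ such that $8KR\,\mathcal T_1^{\theta_*-\theta_0}\le1$. By
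Lemma \ref{lem_CI}, the map $f\mapsto(p^\alpha_s\star\mu)_s-\mQ(f,f)$ sends the closed ball of radius
$2R$ of $\mathcal X$ into itself and is $\frac12$-Lipschitz there. Let $\rho$ be its fixed point.

(ii) For $\sigma\in[0,1]$ we have $\omega_j(s)\ge(2^js^{1/\alpha})^\sigma$, hence
\begin{equation}\label{trade}
[\rho_s]_j\le2R\,s^{-\theta_0-\sigma/\alpha}\,2^{-j(\gamma+\sigma)}.
\end{equation}
Let $\eta,\Gamma,\theta$ be as in Theorem \ref{thm_W}. Then $\alpha\theta-a=\frac{1+\eta}2G$ lies in
$[\gamma,G)$, because $a_-\le\eta G<G$. So $\theta_0\le\theta<\theta_*$, and we may take
$\sigma=\alpha(\theta-\theta_0)$ in \eqref{trade}. This gives
$s^\theta[\rho_s]_j\le2R\,2^{-j(1+\eta)G/2}$. As $(1+\eta)G/2>\Gamma\ge\vartheta\Gamma$, we obtain
\eqref{est} on multiplying by $2^{j\vartheta\Gamma}$ and summing.

Next take $\sigma=1$. By \eqref{Y} and \eqref{B},
\[
|u_s|_\infty+|\nabla u_s|_\infty\le Cm(s)\sum_j2^j[\rho_s]_j\le Cm(s)\,s^{-\theta_0-1/\alpha}.
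\]
Since $\theta_0+1/\alpha<\theta_*+\delta/\alpha=1/r'$, H\"older's inequality yields \eqref{lip}.

(iii) We may assume $\theta\ge\theta_0$. Splitting the sum at $2^j\tau^{1/\alpha}=1$ shows that
$\sum_j2^{j\delta}\omega_j(\tau)^{-3}\le C\tau^{-\delta/\alpha}$. So \eqref{block} implies
\[
\big[\nabla p^\alpha_\tau\star\{(b_v\star f)g\}\big]\le Cm(v)\tau^{-\delta/\alpha}[f][g].
\]
Apply this to $\tilde\rho-\rho=\mQ(\rho-\tilde\rho,\rho)+\mQ(\tilde\rho,\rho-\tilde\rho)$. The
function $h(s):=[\rho_s-\tilde\rho_s]$ satisfies
\[
h(s)\le Cs^{-\theta},\qquad h(s)\le C\int_0^s\frac{m(v)h(v)\,dv}{(s-v)^{\delta/\alpha}v^\theta},
\]
and therefore vanishes by Lemma \ref{lem_gron}.
\end{proof}

\section{Well-posedness of the McKean--Vlasov SDE}\label{sec_SDE}

Let $S\le\mathcal T_1$, and let $\rho$ and $u$ be given by Proposition \ref{prop_FP}. We first recall
how the SDE and \eqref{FP} are related. Let $U$ be a Borel vector field with
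$\int_0^S\sup_x|U_v(x)|\,dv<\infty$, and let $X$ be an adapted solution of
$X_s=\xi+\int_0^sU_v(X_v)\,dv+\mW_s$, with marginal laws $\mu_s$. For $\varphi\in C_c^\infty(\R^d)$,
the function $(v,x)\mapsto p^\alpha_{s-v}\star\varphi(x)$ has bounded derivatives and solves the
backward heat equation of $\mW$. Apply It\^o's formula to it along $X$. The local martingale term is
bounded, because all the other terms are, so that
\begin{equation}\label{ito}
\langle\mu_s,\varphi\rangle=\langle\mu,p^\alpha_s\star\varphi\rangle
+\int_0^s\big\langle\mu_v,U_v\cdot\nabla(p^\alpha_{s-v}\star\varphi)\big\rangle\,dv.
\end{equation}
On the other hand, $p^\alpha_\tau$ is even. By Fubini's theorem, a function $f\in\mE_\theta$ solves
\eqref{FP} if and only if \eqref{ito} holds for all $s$ and $\varphi$, with $f_s(x)\,dx$ in place of
$\mu_s$ and $U=b\star f$.

\medskip
\noindent\textbf{Existence.} Let $x\in\R^d$ and let $z$ be a c\`adl\`ag path. By \eqref{lip} and the
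Cauchy--Lipschitz theorem, the ordinary differential equation
\begin{equation}\label{ode}
y_s=x+\int_0^su_v(y_v+z_v)\,dv
\end{equation}
has a unique solution on $[0,S]$. It is the uniform limit of the Picard iterates, so $y_s$ is a
measurable function of $x$ and $(z_v)_{v\le s}$. We define $\Phi(x,z):=y+z$.

\begin{prop}\label{prop_ex}
The process $X:=\Phi(\xi,\mW)$ has marginal densities $\rho_s$, $s\in(0,S]$, and solves \eqref{main}.
\end{prop}

\begin{proof}
By construction $X_s=\xi+\int_0^su_v(X_v)\,dv+\mW_s$. It suffices to show that its law $\mu_s$
equals $\rho_s(x)\,dx$, since then $u_v=b_v\star\mu_v$. Both families satisfy \eqref{ito} with $U=u$.
Their difference $D_s$ therefore satisfies
\begin{equation}\label{diff}
\langle D_s,\varphi\rangle
=\int_0^s\big\langle D_v,u_v\cdot\nabla(p^\alpha_{s-v}\star\varphi)\big\rangle\,dv,
\qquad\varphi\in C_c^\infty.
\end{equation}
Let $H$ be the space of continuous functions that vanish at infinity and belong to $L^p$, with norm
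$|\varphi|_H:=|\varphi|_\infty+|\varphi|_p$. It is separable and $C_c^\infty$ is dense in it. The
norm $h(s)$ of $D_s$ in the dual of $H$ is thus measurable in $s$, and
$h(s)\le1+|\rho_s|_{p'}\le Cs^{-\theta_0}$. Since $u_v$ is continuous and bounded, the test function
on the right of \eqref{diff} belongs to $H$. By \eqref{Y}, \eqref{HK} and Young's inequality, its
norm is at most $Cm(v)v^{-\theta_0}(s-v)^{-1/\alpha}|\varphi|_H$. As $\delta\ge1$ and $S\le1$,
\[
h(s)\le C\int_0^s\frac{m(v)h(v)\,dv}{(s-v)^{\delta/\alpha}v^{\theta_0}}.
\]
Lemma \ref{lem_gron} gives $h=0$.
\end{proof}

\noindent\textbf{Weak and strong uniqueness.} One statement gives both.

\begin{prop}\label{prop_un}
Every admissible weak solution $(\tilde X,\tilde{\mW})$ on $[0,S]$ satisfies
$\tilde X=\Phi(\tilde X_0,\tilde{\mW})$ almost surely.
\end{prop}

\begin{proof}
Let $\tilde\mu_s$ be the law of $\tilde X_s$, and let $\theta$ be as in \eqref{adm}. The process
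$\tilde X$ has no fixed time of discontinuity, so $\Delta_j\tilde\mu_s(x)$ is continuous in $(s,x)$.
By Fatou's lemma, $s\mapsto[\tilde\mu_s]$ is lower semicontinuous, and the bound \eqref{adm} holds at
every $s\in(0,S]$. Hence $\tilde\rho_s:=\sum_j\Delta_j\tilde\mu_s$ is a jointly Borel version of the
density, and $\tilde\rho\in\mE_\theta$.

By \eqref{Y}, the drift $U=b\star\tilde\rho$ is bounded by the integrable function
$Cm(v)v^{-\theta}$. So \eqref{ito} holds, and $\tilde\rho$ solves \eqref{FP}. Proposition
\ref{prop_FP}(iii) gives $\tilde\rho=\rho$, hence $U=u$. Thus, almost surely,
$\tilde X-\tilde{\mW}$ solves \eqref{ode} with $x=\tilde X_0$ and $z=\tilde{\mW}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_W} and \ref{thm_S}]
By Propositions \ref{prop_ex} and \ref{prop_FP}(ii), $\Phi(\xi,\mW)$ is a strong solution that
satisfies \eqref{est}. Proposition \ref{prop_un} completes the proof of Theorem \ref{thm_S}. It also
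gives uniqueness in law, because the law of $(\tilde X_0,\tilde{\mW})$ is always the product of
$\mu$ and the law of the noise.
\end{proof}

\begin{rem}
Suppose that $\beta\in(-2,-1)$ and $b,\dv b\in L^r(B^\beta_{p,q})$. Include $\dv b$ in the definition
of $m$ and set $\delta:=-\beta$. The second case in the proof of Lemma \ref{lem_NL} only uses
$-\beta=\delta\ge1$, and the rest of the argument is unchanged. So \eqref{cond} gives strong
well-posedness in this range too. It is the condition under which Bahrii \cite{Bah} obtains
classical weak solutions.
\end{rem}

\section{Connection with physical and biological models}\label{sec_models}

We record what Theorem \ref{thm_S} gives for the three models studied in \cite{CJM2}. In each of them
$q=r=\infty$. The stated condition ensures strong well-posedness in short time. We compare it with
the additional requirement $G>1-\alpha/2$ of \cite{CJM2}.

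\subsection{The Burgers equation}
Here $d=1$ and $b$ is half the Dirac mass at the origin, which belongs to $B^0_{1,\infty}$. Then
$a=1/p_0-\beta_0$, and \eqref{C1} reads $\beta_0-1/p_0>1-\alpha$. The additional requirement was
$\beta_0-1/p_0>2-3\alpha/2$.

\subsection{The two-dimensional vortex equation}
The kernel $b(x)=(-x_2,x_1)/(2\pi|x|^2)$ is divergence free. It lies in $L^1+L^\infty$ and is
homogeneous of degree $-1$, hence belongs to $B^{-1}_{\infty,\infty}$. For $p_0=1$ we have
$a=1-\beta_0$, and \eqref{C2} reads $\beta_0>2-\alpha$. The additional requirement was
$\beta_0>3-3\alpha/2$.

\subsection{The truncated Keller--Segel model}
Let $d\ge2$ and let $b$ be a multiple of $x/|x|^d$, cut off at infinity. Then
$b\in L^p\subset B^0_{p,\infty}$ for $1\le p<d/(d-1)$. If $\mu$ has a density in $L^{p_0}$ with
$p_0\le d$, then $a=d/p-d+d/p_0$. Letting $p$ approach $d/(d-1)$, we see that \eqref{C1} can be met
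as soon as $d/p_0<\alpha$. The additional requirement was $d/p_0<3\alpha/2-1$.

\appendix

\section{Time singularities}\label{app_time}

To prove \eqref{I}, note that $\delta r'/\alpha<1$ because $\theta_*>0$. Moreover
$\delta/\alpha\ge1/2\ge1/(2r')$, so $2\theta r'<2\theta_*r'\le1$. H\"older's inequality bounds the
left side of \eqref{I} by
\[
|m|_{L^r}\,(s-\tau)^{\theta_*-2\theta}
\Big(\int_0^1(1-y)^{-\delta r'/\alpha}y^{-2\theta r'}\,dy\Big)^{1/r'},
\]
and the last integral is finite.

\begin{lemme}\label{lem_gron}
Let $0\le\theta<\theta_*$, and let $h\ge0$ be measurable on $(0,S]$. Suppose that, for some $K$ and
all $s$,
\[
h(s)\le Ks^{-\theta},\qquad h(s)\le K\int_0^s\frac{m(v)h(v)\,dv}{(s-v)^{\delta/\alpha}v^\theta}.
\]
Then $h=0$.
\end{lemme}

\begin{proof}
Choose $\varepsilon>0$ with $KC_\theta\varepsilon^{\theta_*-\theta}\le1/2$. Suppose that $h=0$ on
$(0,\tau]$, which is vacuous for $\tau=0$. Let $M\le K$ be the supremum of $(s-\tau)^\theta h(s)$
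over $\tau<s\le(\tau+\varepsilon)\wedge S$. Since $v^{-\theta}\le(v-\tau)^{-\theta}$, \eqref{I} gives
$M\le M/2$, so $M=0$. Finitely many such steps cover $(0,S]$.
\end{proof}

\section{The stable heat kernel}\label{app_HK}

We claim that $|\nabla^np^\alpha_\tau|_1=C_n\tau^{-n/\alpha}$, with $C_n<\infty$, for every $n$. By
scaling we may take $\tau=1$, and the Gaussian case is clear. For $\alpha<2$ we use the classical
separation of small and large jumps (see e.g.\ \cite{SSW}). Write $\mW_1=Y+Z$ with $Y,Z$ independent
and
\[
\E e^{i\lambda\cdot Y}=e^{-\psi(\lambda)},\qquad
\psi(\lambda)=\int_{|z|\le1}\big(1-\cos(\lambda\cdot z)\big)\,\nu(dz).
\]
By (UE), $\psi(\lambda)\ge c|\lambda|^\alpha-2\nu(\{|z|>1\})$ with $c>0$. Since
$\int_{|z|\le1}|z|^2\nu(dz)<\infty$, the function $\psi$ is smooth and its derivatives grow at most
linearly. Thus $e^{-\psi}$ is a Schwartz function, and so is the density of $Y$. The claim follows,
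because $p^\alpha_1$ is the convolution of this density with the law of $Z$.

The first bound in \eqref{HK} is the case $n=1$. The second is Young's inequality when
$2^j\tau^{1/\alpha}\le1$. Otherwise $j\ge1$, and \eqref{B} gives
\[
|p^\alpha_\tau\star\Delta_jf|_\ell\le C2^{-3j}|\nabla^3p^\alpha_\tau|_1|\Delta_jf|_\ell
\le C(2^j\tau^{1/\alpha})^{-3}|\Delta_jf|_\ell\le C\omega_j(\tau)^{-3}|\Delta_jf|_\ell.
\]

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial
Differential Equations}, Springer, 2011.

\bibitem{Bah} A. Bahrii, On well-posedness of stable-driven McKean--Vlasov stochastic differential
equations with Besov interaction kernel of negative regularity, arXiv:2510.16452.

\bibitem{CJM1} P.-E. Chaudru de Raynal, J.-F. Jabir and S. Menozzi, Multidimensional stable driven
McKean--Vlasov SDEs with distributional interaction kernel: a regularization by noise perspective,
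arXiv:2205.11866.

\bibitem{CJM2} P.-E. Chaudru de Raynal, J.-F. Jabir and S. Menozzi, Multidimensional stable driven
McKean--Vlasov SDEs with distributional interaction kernel: critical thresholds and related models,
arXiv:2302.09900.

\bibitem{CM} P.-E. Chaudru de Raynal and S. Menozzi, On multidimensional stable-driven stochastic
differential equations with Besov drift, \emph{Electron. J. Probab.} 27 (2022), 1--52.

\bibitem{CDFM} M. Coghi, J.-D. Deuschel, P. K. Friz and M. Maurelli, Pathwise McKean--Vlasov theory
with additive noise, \emph{Ann. Appl. Probab.} 30 (2020), 2355--2392.

\bibitem{FT} C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier--Stokes
equations, \emph{J. Funct. Anal.} 87 (1989), 359--369.

\bibitem{Hao} Z. Hao, Strong and weak well-posedness of McKean--Vlasov SDEs driven by $\alpha$-stable
processes under unified condition, arXiv:2508.01895.

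\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang, Second order fractional mean-field SDEs with
singular kernels and measure initial data, arXiv:2302.04392.

\bibitem{HRW} X. Huang, P. Ren and F.-Y. Wang, McKean--Vlasov SDEs with local distributional
interactions: well-posedness and entropy-cost estimates, arXiv:2602.10841. Also circulated as
\emph{Regularity estimates for nonlinear Fokker--Planck equations with local distributional kernels}.

\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with
applications to weak solutions, \emph{Math. Z.} 187 (1984), 471--480.

\bibitem{KR} N. V. Krylov and M. R\"ockner, Strong solutions of stochastic equations with singular
time dependent drift, \emph{Probab. Theory Related Fields} 131 (2005), 154--196.

\bibitem{LR} P. G. Lemari\'e-Rieusset, Une remarque sur l'analyticit\'e des solutions milds des
\'equations de Navier--Stokes dans $\R^3$, \emph{C. R. Acad. Sci. Paris S\'er. I} 330 (2000),
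183--186.

\bibitem{SSW} R. L. Schilling, P. Sztonyk and J. Wang, Coupling property and gradient estimates of
L\'evy processes via the symbol, \emph{Bernoulli} 18 (2012), 1128--1149.

\bibitem{TW} R. Tian and J. Wei, SDEs with subcritical Lebesgue--H\"older drift and driven by
$\alpha$-stable processes, arXiv:2502.03712.

\bibitem{Tri} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\bibitem{XZ} L. Xie and X. Zhang, Ergodicity of stochastic differential equations with jumps and
singular coefficients, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 175--229.

\end{thebibliography}
\end{document}
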